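\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SQ}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title[The multiparameter martingale]{The multiparameter martingale:\\ Sample paths, quadratic variation and L\'evy-It\^o decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60\,G\,48, 60\,G\,17, 60\,G\,60, 60\,G\,51}

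\begin{abstract}
We consider martingales indexed by the rectangles of $[0,1]^N$, for an arbitrary $N$ and an arbitrary commuting filtration. If the terminal value belongs to $L\log^{N-1}L$, we prove that the martingale has a right-continuous version with limits in all the $2^N$ orthants. We also prove that it has a quadratic variation, which is the uniform limit of the sums of squared increments along grids. For $N=2$, these are the theorems of Bakry and Millet-Sucheston, and of Imkeller. Finally, every square integrable martingale is split into $2^N$ orthogonal components, according to the directions in which it jumps. As a corollary, the quadratic variation of a semimartingale is obtained.
\end{abstract}

\maketitle

\section{Introduction}

Two facts underlie the use of martingales in continuous time: their paths can be chosen c\`adl\`ag, and they have a quadratic variation. A general theory of processes indexed by sets needs both of them, and the first indexing collection to be understood is that of the rectangles $[0,t]$ of $\R^N_+$. The aim of this paper is to establish the two facts for this collection, for every $N$.

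More precisely, let $(\F_t)_{t\in[0,1]^N}$ be a complete and right-continuous filtration whose conditional expectations commute, and let $M_t=E[f\mid\F_t]$ with $E[|f|(\log^+|f|)^{N-1}]<\infty$. We prove that $M$ has a version which is right-continuous and has a limit in each orthant at each point (Theorem \ref{th:paths}). We then prove that there exists a random measure $[M]$ such that
\begin{equation*}
\max_{t\in\pi}\Big|\sum_{C\subseteq[0,t]}(\Delta M_C)^2-[M]([0,t])\Big|\longrightarrow 0
\end{equation*}
in probability as the mesh of the grid $\pi$ tends to $0$, where $C$ runs over the cells of $\pi$ (Theorem \ref{th:qv}). No continuity of the filtration, no product structure and no strong martingale property is assumed.

Our motivation comes from the study of set-indexed L\'evy processes by Herbin and Merzbach \cite{HM}, in the framework of \cite{IM}. There, the point mass jumps, the L\'evy-It\^o decomposition and the semimartingale property are derived from a hypothesis on the sample paths, namely the existence of inner and outer limits. Some hypothesis is needed for a general indexing collection, since even the Brownian motion may be unbounded. For rectangles, we show that the commutation of the filtration is enough. Point mass jumps and a decomposition of L\'evy-It\^o type then exist for all square integrable martingales, whether or not their increments are independent.

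The two-parameter theory was built on the commutation condition (F4) of Cairoli and Walsh \cite{CW}. Walsh \cite{Wa} proved the regularity of strong martingales. For general martingales bounded in $L\log L$, regularity is due to Bakry \cite{Ba79,Ba81} and to Millet and Sucheston \cite{MS}. The quadratic variation was constructed by Nualart \cite{Nu} for continuous martingales and by Frangos and Imkeller \cite{FI} for quasi-left continuous filtrations. The general case is the subject of Imkeller's monograph \cite{Im}, which rests on a detailed analysis of the jumps in the plane. For $N\geq3$, the maximal and square function inequalities are obtained by iteration (see \cite{Ca,Kh}). The two theorems above cannot be obtained in this way, and to our knowledge neither has been proved before in this range.

The obstacle to an iteration is the following. With respect to its first parameter, $M$ is a martingale with values in a space of c\`adl\`ag functions, endowed with the uniform norm. This space is not separable, and the martingale convergence theorem fails in it. We show that a failure can always be detected along one of countably many lines. This reduces regularity to the two-parameter theorem, which we use as a known result.

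Our construction of the quadratic variation does not use the results of \cite{Im}. We refine the grid in one direction at a time, and we bound the error uniformly in the other directions by two discrete inequalities. They are martingale versions of a lemma of Merryfield \cite{Me}. Estimates of this type were proved by Brossard \cite{Br} and Rey \cite{Re} for filtrations in which successive values of a positive martingale are comparable. That assumption is not available here.

In the next section, we describe the framework. Section 3 is devoted to sample paths. The discrete inequalities are proved in Section 4 and applied in Section 5 to the quadratic variation. The L\'evy-It\^o decomposition and semimartingales are the object of Section 6.

\section{Framework and c\`adl\`ag functions}

In the whole paper, $\T=[0,1]^N$ carries the coordinatewise order, $\one=(1,\dots,1)$, and $(\Omega,\F,P)$ is complete. We write $a\lesssim b$ when $a\leq cb$ for a constant $c$ depending only on $N$ and on the exponents involved.

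\begin{definition}[Commuting filtration]
An increasing family $(\F_t)_{t\in\T}$ of sub-$\sigma$-fields of $\F$ is a {\em commuting filtration} if it is right-continuous, if $\F_0$ contains the null sets, and if the operators $E_t=E[\,\cdot\mid\F_t]$ satisfy $E_sE_t=E_{s\wedge t}$ for all $s,t\in\T$.
\end{definition}

We fix such a filtration and assume, as we may, that $\F_{\one}=\F$. For $1\leq k\leq N$, let $\F^k_u$ be the $\sigma$-field at the point whose $k$th coordinate is $u$ and whose other coordinates are $1$. Let $E^k_u$ be the corresponding conditional expectation. These operators commute, and $E_t=\prod_kE^k_{t_k}$. Freezing some coordinates gives a commuting filtration with fewer parameters. A {\em martingale} is a process $M_t=E_tf$ with $f\in L^1$; we write $M^f$ when $f$ has to be specified.

\begin{example}
The completed natural filtration of a L\'evy process indexed by rectangles is commuting. So is the one generated by $N$ independent one-parameter filtrations. There are also examples with no independence. For each $k$, let $(\Gamma^k_u)_u$ be a decreasing family of groups of measure preserving transformations, and suppose that groups with different $k$ commute. The invariant $\sigma$-fields of the $\Gamma^k_u$, completed and made right-continuous, define a commuting filtration.
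\end{example}

The {\em intervals} of a subdivision $0=u_0<\dots<u_n=1$ are $\{0\}$ and the $(u_{i-1},u_i]$. A {\em grid} $\pi=\pi_1\times\dots\times\pi_N$ is a product of subdivisions. Its {\em cells} $C=C_1\times\dots\times C_N$ are the products of their intervals, and $|\pi|$ is its mesh. The increment $\Delta x_C$ of a function $x:\T\to\R$ is given by the inclusion-exclusion formula. Here $\{0\}$ is read as $(-1,0]$, and $x$ vanishes outside $\T$.

\begin{definition}
A function on $[0,1]^d$ is {\em c\`adl\`ag} if it is a uniform limit of linear combinations of indicators of sets $[a,\one]$. The space of these functions is denoted by $\D_d$, and the uniform norm by $\|\cdot\|$.
\end{definition}

We recall two facts from \cite{BW}. First, $x\in\D_d$ if and only if, at each point $t$, the function $x$ is right-continuous and has a limit in each of the orthants defined by the conditions $s_k\geq t_k$ or $s_k<t_k$. Second, with the $\sigma$-field generated by the evaluations, $\D_d$ is a standard Borel space.

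It is clear from the definition that $\|x\|$ can be computed on rational points. Moreover, for each $k$, the map $u\mapsto x|_{t_k=u}$ is c\`adl\`ag with values in $(\D_{d-1},\|\cdot\|)$. We shall use the following elementary property of a c\`adl\`ag map $\phi$ from $[0,1]$ to a normed space. For each $\delta>0$, only finitely many jumps have norm $>\delta/2$, and there exists $\gamma>0$ such that
\begin{equation}\label{eq:cadlag}
\begin{gathered}
\|\phi(s')-\phi(s)\|\leq\delta\quad\text{whenever } 0<s'-s\leq\gamma\\
\text{and $(s,s']$ contains no jump of norm $>\delta/2$.}
\end{gathered}
\end{equation}

As in \cite{HM}, the {\em point mass jump} of $x\in\D_N$ at $t$ is $J_t(x)=\lim\Delta x_C$, where $C$ is the cell containing $t$ and the mesh tends to $0$. By approximation with step functions, this limit exists, and for each $\epsilon>0$ only finitely many $t$ satisfy $|J_t(x)|>\epsilon$.

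Cairoli's inequalities \cite{Ca,Kh} state that, for $1<p<\infty$ and $\lambda>0$,
\begin{equation}\label{eq:cairoli}
\big\|\sup_t|E_tf|\big\|_p\lesssim\|f\|_p,\qquad
\lambda P\big(\sup_t|E_tf|>\lambda\big)\lesssim\|f\|_{L\log^{N-1}L},
\end{equation}
where $t$ ranges over any countable set. The two-parameter result that we need is the following; see also \cite{Im}.

\begin{theorem}[Bakry \cite{Ba79,Ba81}, Millet and Sucheston \cite{MS}]\label{th:BMS}
If $N=2$, every bounded martingale of a commuting filtration has a version with paths in $\D_2$.
\end{theorem}

\section{Sample paths properties}

In this section, we first study conditional expectations of a random element of $\D_d$, and then deduce the regularity theorem.

Let $Z$ be a process with paths in $\D_d$ such that $\|Z\|\leq1$, and let $\G$ be a sub-$\sigma$-field. We denote by $Z^{\G}$ the mean of a regular conditional law of $Z$ given $\G$. By dominated convergence in each orthant, $Z^{\G}$ has paths in $\D_d$. Moreover, $Z^{\G}(\theta)=E[Z(\theta)\mid\G]$ for every $\G$-measurable random point $\theta$.

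Let $F\subset[0,1]$ be a finite set containing $0$ and $1$. An {\em $F$-box} is a product of $d$ sides, each of which is a point of $F$ or a component of $[0,1]\setminus F$. Let $\osc(x,B)$ be the oscillation of $x$ on $B$, and let $\omega(x,F)$ be its maximum over the $F$-boxes. A {\em rational line} is a line parallel to an axis, whose $d-1$ fixed coordinates are rational. Let $\Lambda(x)\subseteq[0,1]$ be the set of discontinuity points of the restrictions of $x$ to rational lines.

\begin{lemma}\label{lem:boxes}
Let $x\in\D_d$, and let $(F_L)$ be finite sets increasing to a set which contains $\Lambda(x)$ and the rationals of $[0,1]$. Then $\omega(x,F_L)\to0$.
\end{lemma}

\begin{proof}
A nonzero jump of $u\mapsto x|_{t_k=u}$ is nonzero at some rational point, so it occurs at a point of $\Lambda(x)$. By (\ref{eq:cadlag}), the oscillation of this map on the components of $[0,1]\setminus F_L$ tends to $0$ uniformly. It remains to sum over $k$.
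\end{proof}

Note that $\Lambda(Z^{\G})$ consists of the jump times of countably many real processes. Hence it is covered by a sequence of $\G$-measurable random variables.

Below, $(\G_r)$ is either an increasing sequence of $\sigma$-fields, or a family indexed by the positive rationals which decreases as $r\downarrow0$. In both cases $\G$ is the limit $\sigma$-field.

\begin{lemma}\label{lem:bracket}
Let $F$ consist of $0$, $1$ and finitely many random variables which are eventually $\G_r$-measurable. Then, almost surely,
\begin{equation*}
\limsup_r\|Z^{\G_r}-Z^{\G}\|\leq2\max_BE[\osc(Z,B)\mid\G],
\end{equation*}
where $B$ runs over the $F$-boxes.
\end{lemma}

\begin{proof}
We label the boxes by ordering the points of $F$, and ignore the empty ones. Let $\theta_B$ be the centre of $B$. The points of $B$ whose relative coordinates in the open sides are rational are eventually $\G_r$-measurable. Using these points and right-continuity, we get $\osc(Z^{\G_r},B)\leq E[\osc(Z,B)\mid\G_r]$, and the same inequality for $\G$. Thus, on $B$,
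\begin{align*}
|Z^{\G_r}-Z^{\G}|\leq{}&E[\osc(Z,B)\mid\G_r]+E[\osc(Z,B)\mid\G]\\
&+\big|E[Z(\theta_B)\mid\G_r]-E[Z(\theta_B)\mid\G]\big|.
\end{align*}
We conclude by the convergence theorem for real martingales or reversed martingales.
\end{proof}

In the decreasing case, convergence always holds. This is in the spirit of Bakry's proof of right-continuity, and it follows from the quantile argument of Glivenko and Cantelli.

\begin{lemma}\label{lem:down}
If $\G_r$ decreases to $\G$, then $\|Z^{\G_r}-Z^{\G}\|\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $T_1=0,T_2=1,T_3,\dots$ be random variables covering $\Lambda(Z)$ and the rationals. By Lemma \ref{lem:boxes}, $\rho_L=\omega(Z,\{T_1,\dots,T_L\})$ decreases to $0$.

Let $F$ consist of $0$, $1$ and the conditional quantiles of orders $j/K$, $1\leq j\leq K$, of $T_1,\dots,T_L$ given $\G$. Each component $I$ of $[0,1]\setminus F$ satisfies $P(T_l\in I\mid\G)\leq1/K$ for $l\leq L$. For an $F$-box $B$, we have $\osc(Z,B)\leq\rho_L$ unless one of $T_1,\dots,T_L$ lies in an open side of $B$. Therefore
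\begin{equation*}
E[\osc(Z,B)\mid\G]\leq E[\rho_L\mid\G]+2dL/K.
\end{equation*}
Apply Lemma \ref{lem:bracket}, and let $K\to\infty$ and then $L\to\infty$.
\end{proof}

In the increasing case, convergence may fail. For instance, take for $Z$ the indicator of $[T,1]$, with $T$ uniform, and let $\G_n$ be generated by the first $n$ binary digits of $T$. The next result shows that every failure is visible in dimension one.

\begin{proposition}\label{prop:lines}
Let $\G_n$ increase to $\G$. If $Z^{\G_n}$ almost surely converges uniformly on each rational line, then $\|Z^{\G_n}-Z^{\G}\|\to0$ almost surely.
\end{proposition}

\begin{proof}
Replacing $Z$ by $Z^{\G}$, we can assume that $Z$ is $\G$-measurable. By martingale convergence at rational points, the uniform limit on each rational line is $Z$. A discontinuity of a uniform limit is a discontinuity of one of its approximants, so that
\begin{equation*}
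\Lambda(Z)\subseteq\bigcup_n\Lambda(Z^{\G_n})\quad\text{a.s.}
\end{equation*}
Hence $\Lambda(Z)$ and the rationals are covered by a sequence $T_1=0,T_2=1,T_3,\dots$, each term of which is measurable with respect to some $\G_n$. Lemma \ref{lem:bracket} applies to $F_L=\{T_1,\dots,T_L\}$ and gives
\begin{equation*}
\limsup_n\|Z^{\G_n}-Z\|\leq2\,\omega(Z,F_L).
\end{equation*}
The right-hand side tends to $0$ by Lemma \ref{lem:boxes}.
\end{proof}

\begin{theorem}[Regularity]\label{th:paths}
For every $N$, every commuting filtration and every $f\in L\log^{N-1}L$, the martingale $M_t=E_tf$ has a version with paths in $\D_N$.
\end{theorem}

\begin{proof}
The truncations of $f$ converge to $f$ in $L\log^{N-1}L$, and $\D_N$ is closed under uniform limits. By (\ref{eq:cairoli}), it is therefore enough to consider $|f|\leq1$. We argue by induction on $N$, the cases $N\leq2$ being known. Let $N\geq3$ and $d=N-1$, and let $Z$ be a version of $\theta\mapsto E_{(1,\theta)}f$ with paths in $\D_d$.

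For each rational $\theta$, let $s\mapsto Y_s(\theta)$ be a c\`adl\`ag version of $E^1_sZ(\theta)$. We regard $Y_s$ as a bounded function on the rational points. For every stopping time $\sigma\leq1$ of $(\F^1_s)$, optional sampling shows that $Y_\sigma$ is almost surely the restriction of $Z^{\F^1_\sigma}$. This has two consequences.

First, apply Lemma \ref{lem:down} to $\G_r=\F^1_{(\sigma+r)\wedge1}$. Since each coordinate of $Y$ is right-continuous, we get
\begin{equation}\label{eq:right}
\lim_{s\downarrow\sigma}\|Y_s-Y_\sigma\|=0\quad\text{a.s. on }\{\sigma<1\}.
\end{equation}

Second, let $(\sigma_n)$ be an increasing sequence of stopping times, and let $\ell$ be a rational line. The restriction of $M$ to $[0,1]\times\ell$ is a two-parameter martingale of a commuting filtration. By Theorem \ref{th:BMS}, it has a version in $\D_2$. Almost surely, this version agrees with $Y_s(\theta)$ for all $s$ and all rational $\theta\in\ell$. So $s\mapsto Y_s|_\ell$ has left limits in the uniform norm, and $Y_{\sigma_n}$ converges uniformly on $\ell$. Proposition \ref{prop:lines} gives
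\begin{equation}\label{eq:left}
(Y_{\sigma_n})_n\text{ converges in norm a.s.}
\end{equation}

Now fix $\epsilon>0$ and define stopping times by $\sigma_0=0$ and
\begin{equation*}
\sigma_{n+1}=\inf\{s>\sigma_n:\|Y_s-Y_{\sigma_n}\|>\epsilon\}\wedge1.
\end{equation*}
By (\ref{eq:right}), $\|Y_{\sigma_{n+1}}-Y_{\sigma_n}\|\geq\epsilon$ on $\{\sigma_{n+1}<1\}$. By (\ref{eq:left}), almost surely $\sigma_n=1$ for large $n$. Thus $Y$ is uniformly within $\epsilon$ of the function equal to $Y_{\sigma_n}$ for $\sigma_n\leq s<\sigma_{n+1}$ and to $Z$ for $s=1$. This function is the restriction of an element of $\D_N$.

Letting $\epsilon\to0$, we see that $Y$ almost surely extends to an element of $\D_N$. The extension is a version of $M$ for rational $\theta$, and hence everywhere by right-continuity of the filtration.
\end{proof}

From now on, we always use this version. In particular, the point mass jumps $J_t(M)$ exist at every point, and only finitely many of them exceed a given size.

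\section{Square functions on a grid}

In this section, we fix a set $D$ of directions and a subdivision $0=u^k_0<\dots<u^k_{n_k}=1$ for each $k\in D$. None of the constants depends on these subdivisions.

We abbreviate $E^k_{u^k_i}$ to $E^k_i$, and we put $E^k_{-1}=0$ and $\Delta^k_i=E^k_i-E^k_{i-1}$. For $A\subseteq D$ and a multi-index $z$, let
\begin{equation*}
E^A_z=\prod_{k\in A}E^k_{z_k},\qquad\Delta^A_z=\prod_{k\in A}\Delta^k_{z_k}.
\end{equation*}
In a sum over $z$, only the coordinates which appear are summed, from $0$ to $n_k$. For random variables $x$ and $y$, we define
\begin{gather*}
x^*=\max_z|E^D_zx|,\qquad Q(x,y)=\sum_z\Delta^D_zx\;\Delta^D_zy,\\
S_A(x)^2=\sum_z(\Delta^A_zx)^2,\qquad\SQ(x)^2=\sum_{A\subseteq D}S_A(x)^2.
\end{gather*}

By orthogonality, $\|S_A(x)\|_2=\|x\|_2$. We also have the standard inequalities
\begin{equation}\label{eq:burk}
\begin{gathered}
\|x\|_p\lesssim\|S_A(x)\|_p\lesssim\|x\|_p\quad(1<p<\infty),\\
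\lambda P(S_A(x)>\lambda)\lesssim\|x\|_{L\log^{N-1}L}.
\end{gathered}
\end{equation}
The first follows from Burkholder's theorem on martingale transforms \cite{Bu}, applied in each direction, and Khintchine's inequality. For the second, a transform maps $L\log^jL$ into $L\log^{j-1}L$. One uses this in all directions but one, and the weak type inequality for the square function of a Hilbert-valued martingale in the last direction.

We start with one parameter. For a sequence $(a_i)_{0\leq i\leq n}$, put $a_{-1}=0$, $\delta a_i=a_i-a_{i-1}$ and $\bar a_i^2=a_i^2+a_{i-1}^2$.

\begin{lemma}\label{lem:one}
Any two bounded martingales $(a_i)$ and $(b_i)$ of the same filtration satisfy
\begin{align}
E\sum_i(\delta a_i)^2b_i^2&\leq E[a_n^2b_n^2]+3\Big(E\sum_ia_{i-1}^2(\delta b_i)^2\Big)^{1/2}\Big(E\sum_i(\delta a_i)^2\bar b_i^2\Big)^{1/2},\label{eq:M1}\\
E\sum_i(\delta a_i)^2\bar b_i^2&\lesssim E[a_n^2b_n^2]+E\sum_i\bar a_i^2(\delta b_i)^2.\label{eq:M2}
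\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
a_i^2b_i^2-a_{i-1}^2b_{i-1}^2=(\delta a_i)^2b_i^2+2a_{i-1}\,\delta a_i\,b_i^2+a_{i-1}^2(b_i^2-b_{i-1}^2).
\end{equation*}
The last term has nonnegative expectation. The expectation of the middle term is unchanged if $b_i^2$ is replaced by $b_i^2-b_{i-1}^2=\delta b_i\,(b_i+b_{i-1})$. Summation and the Cauchy-Schwarz inequality give (\ref{eq:M1}).

Let $X$ be the left-hand side of (\ref{eq:M2}), and let $Y$ be the last term of (\ref{eq:M2}). Since $\bar b_i^2\leq3b_i^2+2(\delta b_i)^2$ and $(\delta a_i)^2\leq2\bar a_i^2$, inequality (\ref{eq:M1}) yields
\begin{equation*}
X\leq3E[a_n^2b_n^2]+9\sqrt{XY}+4Y.
\end{equation*}
This implies (\ref{eq:M2}).
\end{proof}

Let $x$ and $y$ be bounded. For disjoint $A,B\subseteq D$ and $e\in\{0,1\}^{A\cup B}$, we set
\begin{equation*}
I_e(A,B)=E\sum_z\big(\Delta^A_zE^B_{z-e}x\big)^2\big(\Delta^B_zE^A_{z-e}y\big)^2,\qquad I(A,B)=\sum_eI_e(A,B).
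\end{equation*}

\begin{proposition}\label{prop:bilinear}
For bounded $x$ and $y$, and disjoint $A,B\subseteq D$,
\begin{equation*}
I(A,B)\lesssim E\big[(x^*)^2\SQ(y)^2\big]\qquad\text{and}\qquad E\big[Q(x,y)^2\big]\lesssim E\big[(x^*)^2\SQ(y)^2\big].
\end{equation*}
\end{proposition}

\begin{proof}
Let $k\in A$. When the other coordinates of $z$ and $e$ are fixed, the two factors in $I_e(A,B)$ are of the form $(\delta a_{z_k})^2$ and $b_{z_k-e_k}^2$, where $a$ and $b$ are martingales in the direction $k$. Thus (\ref{eq:M2}) gives
\begin{equation*}
I(A,B)\lesssim I(A\setminus\{k\},B)+I(A\setminus\{k\},B\cup\{k\}).
\end{equation*}
We iterate until the first set is empty. Since $I(\emptyset,B')\lesssim E[(x^*)^2S_{B'}(y)^2]$, the first inequality follows.

Next, use the identity
\begin{equation*}
\sum_i\delta a_i\,\delta b_i=a_nb_n-\sum_i\delta a_i\,b_{i-1}-\sum_ia_{i-1}\,\delta b_i
\end{equation*}
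in each direction of $D$. It gives
\begin{equation*}
Q(x,y)=\sum_{A\cap B=\emptyset}(-1)^{|A|+|B|}\sum_z\big(\Delta^A_zE^B_{z-\one}x\big)\big(\Delta^B_zE^A_{z-\one}y\big).
\end{equation*}
For fixed $A$ and $B$, the terms of the inner sum are martingale differences in each direction of $A\cup B$, and so they are orthogonal. The second moment of this sum is therefore $I_{\one}(A,B)$, and the first inequality applies.
\end{proof}

The following result says that the square functions are small where the maximal function is small. It is important that the bound is proportional to $\|x\|_2^2$, because it will be summed over the intervals of a subdivision.

\begin{proposition}\label{prop:local}
Let $\kappa=2^{1-N}$. If $|x|\leq1$, $\epsilon>0$ and $0<\delta\leq1$, then
\begin{equation*}
P\big(\SQ(x)>\epsilon,\ x^*\leq\delta\big)\lesssim\epsilon^{-4}\delta^{\kappa}\|x\|_2^2.
\end{equation*}
\end{proposition}

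\begin{proof}
It is enough to bound the probability of $V=\{S_{A_0}(x)>\epsilon,\ x^*\leq\delta\}$ for a fixed $A_0\subseteq D$. Let $y$ be the indicator of $V$. Let $K(A,B)$ denote $I_e(A,B)$ for the choice $e=0$ on $A$ and $e=1$ on $B$. We claim that
\begin{equation}\label{eq:claim}
K(A,B)\lesssim\delta^{2^{1-|A|}}P(V).
\end{equation}

Suppose first that $A=\emptyset$. The event $\{|E^B_{z-\one}x|>\delta\}$ is disjoint from $V$. It is also measurable with respect to each $\sigma$-field occurring in $\Delta^B_z$ (it is empty if some $z_k$ is $0$). Hence $\Delta^B_zy=0$ on this event, and
\begin{equation*}
K(\emptyset,B)\leq\delta^2\|S_B(y)\|_2^2=\delta^2P(V).
\end{equation*}
If $k\in A$, inequality (\ref{eq:M1}) gives
\begin{equation*}
K(A,B)\leq K(A\setminus\{k\},B)+3\,K(A\setminus\{k\},B\cup\{k\})^{1/2}\,I(A,B)^{1/2}.
\end{equation*}
By Proposition \ref{prop:bilinear}, $I(A,B)\lesssim P(V)$. So (\ref{eq:claim}) follows by induction on $|A|$.

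Finally, by the Cauchy-Schwarz inequality,
\begin{equation*}
\epsilon^2P(V)\leq E\big[y\,S_{A_0}(x)^2\big]=E\sum_z(\Delta^{A_0}_zx)^2\,E^{A_0}_zy\leq\|x\|_2\,K(A_0,\emptyset)^{1/2}.
\end{equation*}
Together with (\ref{eq:claim}), this proves the result.
\end{proof}

\section{Quadratic variation}

For a grid $\pi$, we write
\begin{equation*}
Q_\pi(f,g)=\sum_C\Delta M^f_C\,\Delta M^g_C,\qquad Q_\pi(f)=Q_\pi(f,f),
\end{equation*}
where the sum is over the cells of $\pi$. If $t\in\pi$, then $Q_\pi(E_tf)=\sum_{C\subseteq[0,t]}(\Delta M^f_C)^2$. By orthogonality,
\begin{equation}\label{eq:equi}
E|Q_\pi(f,g)|\leq\|f\|_2\|g\|_2,
\end{equation}
so the maps $Q_\pi$ from $L^2$ to $L^1$ are equicontinuous on bounded sets.

Fix a direction $k$. Let $H_k$ be the closed subspace of those $g\in L^2$ for which $E^k_0g=0$ and the one-parameter martingale $E^k_ug$ is continuous. Let $G_k$ be the set of its bounded elements. Let $V_k$ be the set of $h$ for which $|E^k_0h|$ and the total variation of $u\mapsto E^k_uh$ are bounded by a constant.

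By stopping, $G_k$ is dense in $H_k$. Also, $V_k$ is a dense subspace of $H_k^\perp$. Indeed, a purely discontinuous martingale is the orthogonal sum of its initial value and of compensated single jumps \cite[Chapter VIII]{DM}, and these can be truncated and stopped.

In the next two statements, the symbols $x^*$, $\SQ$ and $Q$ of Section 4 refer to the directions other than $k$. The operators $\Delta^k_i$ refer to $\pi_k$. We denote by $\phi_f$ the c\`adl\`ag map $u\mapsto M^f|_{t_k=u}$ given by Theorem \ref{th:paths}.

\begin{lemma}\label{lem:classes}
Let $g\in G_k$ and $h\in V_k$.
\begin{enumerate}[(i)]
\item $\sum_i\|\Delta^k_ig\|_4^4\to0$ as $|\pi_k|\to0$, and $\phi_g$ is almost surely continuous.
\item $E|Q_\pi(g,h)|\to0$ as $|\pi_k|\to0$, uniformly in the other subdivisions.
\item With $y_i=\Delta^k_ih$, the quantity
\begin{equation*}
R(\delta)=\sup_\pi\sum_iE\big[\SQ(y_i)^2;\ y_i^*\leq\delta\big]
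\end{equation*}
tends to $0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $\sum_i(\Delta^k_ig)^4\leq\max_i(\Delta^k_ig)^2\sum_i(\Delta^k_ig)^2$. The first factor tends to $0$ boundedly, and the second is bounded in $L^2$. This proves the first assertion. By (\ref{eq:cairoli}), it follows that $\sum_iE\|\phi_g(u^k_i)-\phi_g(u^k_{i-1})\|^4\to0$, which excludes jumps.

$(ii)$ By homogeneity we assume $\sum_i|y_i|\leq1$, so that $\sum_i\|y_i\|_p^p\leq1$ for all $p\geq1$. By H\"older's inequality and (\ref{eq:burk}),
\begin{equation*}
E|Q_\pi(g,h)|\leq\sum_iE\big[\SQ(\Delta^k_ig)\SQ(y_i)\big]\lesssim\Big(\sum_i\|\Delta^k_ig\|_4^4\Big)^{1/4}\Big(\sum_i\|y_i\|_{4/3}^{4/3}\Big)^{3/4}.
\end{equation*}

$(iii)$ We keep the same normalization and distinguish whether $\SQ(y_i)\leq\epsilon$ or not. The sum defining $R(\delta)$ is at most
\begin{equation*}
\epsilon^{2/3}\sum_iE\,\SQ(y_i)^{4/3}+\Big(\sum_iE\,\SQ(y_i)^4\Big)^{1/2}\Big(\sum_iP\big(\SQ(y_i)>\epsilon,\ y_i^*\leq\delta\big)\Big)^{1/2}.
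\end{equation*}
By (\ref{eq:burk}) and Proposition \ref{prop:local}, $R(\delta)\lesssim\epsilon^{2/3}+\epsilon^{-2}\delta^{\kappa/2}$ for every $\epsilon>0$.
\end{proof}

\begin{proposition}\label{prop:cauchy}
For every $f\in L^2$, $Q_\pi(f)$ converges in $L^1$ as $|\pi|\to0$.
\end{proposition}

\begin{proof}
Two grids can be compared with their common refinement by changing one direction at a time. So it is enough to prove the following: if $\pi$ refines $\rho$ in the direction $k$ and agrees with it in the others, then $E|Q_\rho(f)-Q_\pi(f)|\to0$ as $|\rho_k|\to0$, uniformly in all the other choices. By (\ref{eq:equi}) and Lemma \ref{lem:classes} (ii), we can assume that $f\in G_k$ or $f\in V_k$, with $|f|\leq1$.

Write $\pi_k=\{s_i\}$. For $i\geq1$, let $r_i$ be the last point of $\rho_k$ not exceeding $s_{i-1}$, and put
\begin{equation*}
x_i=(E^k_{s_{i-1}}-E^k_{r_i})f,\qquad y_i=(E^k_{s_i}-E^k_{s_{i-1}})f.
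\end{equation*}
Expanding the squares gives $Q_\rho(f)-Q_\pi(f)=2\sum_iQ(x_i,y_i)$. The variable $Q(x_i,y_i)$ is $\F^k_{s_i}$-measurable and centred given $\F^k_{s_{i-1}}$. These variables are thus orthogonal, and Proposition \ref{prop:bilinear} yields
\begin{equation}\label{eq:error}
E\big[(Q_\rho(f)-Q_\pi(f))^2\big]\lesssim\sum_iE\big[(x_i^*)^2\SQ(y_i)^2\big].
\end{equation}
Moreover, $\big\|\sum_i\SQ(y_i)^2\big\|_2\lesssim1$ by (\ref{eq:burk}).

Suppose that $f\in G_k$. Then every $x_i^*$ is bounded by the modulus of continuity $w$ of $\phi_f$ at $|\rho_k|$. The right-hand side of (\ref{eq:error}) is $\lesssim\|w\|_4^2$, which tends to $0$ by Lemma \ref{lem:classes} (i).

Suppose that $f\in V_k$. For $\delta>0$, let
\begin{equation*}
w_\delta=\sup\big\{\|\phi_f(s)-\phi_f(r)\|:\ r\leq s<s'\leq r+|\rho_k|,\ \|\phi_f(s')-\phi_f(s)\|>\delta\big\},
\end{equation*}
with $\sup\emptyset=0$. When $|\rho_k|$ is small, (\ref{eq:cadlag}) shows that $(s,s']$ contains one of finitely many jump times. Then $r$ and $s$ both lie just to the left of this time. Hence $w_\delta\to0$ almost surely and boundedly. On $\{y_i^*>\delta\}$ we have $x_i^*\leq w_\delta$, and $x_i^*\leq2$ in any case. So the right-hand side of (\ref{eq:error}) is $\lesssim\|w_\delta\|_4^2+R(\delta)$. Let $|\rho_k|\to0$ and then $\delta\to0$.
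\end{proof}

\begin{theorem}[Quadratic Variation]\label{th:qv}
Let $f\in L\log^{N-1}L$ and $M=M^f$. There exists a finite random measure $[M]$ on $\T$, with adapted distribution function $[M]_t=[M]([0,t])$, such that
\begin{equation}\label{eq:qv}
\max_{t\in\pi}\Big|\sum_{C\subseteq[0,t]}(\Delta M_C)^2-[M]_t\Big|\longrightarrow0\quad\text{as }|\pi|\to0
\end{equation}
in probability. If $f\in L^2$, the convergence holds in $L^1$.
\end{theorem}

\begin{proof}
We first assume that $f\in L^2$, and we put $F_\pi(t)=Q_\pi(E_tf)$. Let $F(t)$ be the limit given by Proposition \ref{prop:cauchy}. It is $\F_t$-measurable, its rectangular increments are almost surely nonnegative, and it is right-continuous in $L^1$ by (\ref{eq:equi}). Regularizing from the rational points, we obtain a random measure $[M]$ with $[M]_t=F(t)$ almost surely for each $t$.

The set $\{E_tf;\ t\in\T\}$ is relatively compact in $L^2$, because every sequence in $\T$ has a subsequence which is monotone in each coordinate. By equicontinuity,
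\begin{equation}\label{eq:pointwise}
\sup_tE|F_\pi(t)-[M]_t|\to0.
\end{equation}

To obtain (\ref{eq:qv}), we prove the following claim. Given $\eta>0$ and a direction $k$, there exists $\gamma>0$ with this property: for each subdivision $\rho_k$ of mesh at most $\gamma$, one can choose a random point $T_I$ in each interval $I$ of $\rho_k$, so that
\begin{equation}\label{eq:strip}
e_k(\pi):=\max_I\sum_{C:\ C_k\subseteq I\setminus\{T_I\}}(\Delta M_C)^2\quad\text{satisfies}\quad E\,e_k(\pi)\leq\eta
\end{equation}
for every grid $\pi$ with $\pi_k\supseteq\rho_k$.

Write $f=g+h+f'$ with $g\in G_k$, $h\in V_k$ and $\|f'\|_2$ small. Up to a factor $3$, we can treat the three terms separately. The contribution of $f'$ is at most $\|f'\|_2^2$. If $\Delta^k_I$ denotes the difference operator of $I$, the contribution of $g$ is at most
\begin{equation}\label{eq:diffuse}
\Big(\sum_IE\big[Q_\pi(\Delta^k_Ig)^2\big]\Big)^{1/2}\lesssim\Big(\sum_I\|\Delta^k_Ig\|_4^4\Big)^{1/2},
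\end{equation}
which is small with $\gamma$.

For $h$, choose $\delta$ such that $R(\delta)$ is small. Let $T_I$ be the first time in $I$ at which $\phi_h$ has a jump of norm $>\delta/2$, or the right endpoint of $I$ if there is none. Let $\Omega_\gamma$ be the event that these jumps are more than $\gamma$ apart and that (\ref{eq:cadlag}) holds for $\phi_h$. Then $P(\Omega_\gamma)\to1$ as $\gamma\to0$. On $\Omega_\gamma$, every interval of $\pi_k$ occurring in (\ref{eq:strip}) satisfies $(\Delta^k_ih)^*\leq\delta$. So the contribution of $h$ is at most
\begin{equation*}
R(\delta)+P(\Omega_\gamma^c)^{1/2}\|Q_\pi(h)\|_2.
\end{equation*}
Since $\|Q_\pi(h)\|_2\lesssim\|h\|_4^2$, the claim is proved.

Take $\gamma$ suitable for all directions, and let $|\pi|\leq\gamma/2$. We can choose a grid $\rho\subseteq\pi$ with $|\rho|\leq\gamma$ and at most $n_\gamma$ points, where $n_\gamma$ does not depend on $\pi$. For $t\in\pi$, define a random point $r(t)\in\rho$ coordinatewise. If $t_k$ lies in the interval $I$ of $\rho_k$, then $r(t)_k$ is the right endpoint of $I$ when $t_k\geq T_I$, and its left endpoint otherwise. No interval of $\pi_k$, or of a finer subdivision, lying between $t_k$ and $r(t)_k$ contains $T_I$. Thus, for every grid $\pi'\supseteq\pi$,
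\begin{equation*}
\max_{t\in\pi}|F_\pi(t)-F_{\pi'}(t)|\leq\sum_k\big(e_k(\pi)+e_k(\pi')\big)+\sum_{r\in\rho}|F_\pi(r)-F_{\pi'}(r)|.
\end{equation*}
Taking expectations and letting $|\pi'|\to0$, we get
\begin{equation*}
E\max_{t\in\pi}|F_\pi(t)-[M]_t|\leq2N\eta+n_\gamma\sup_tE|F_\pi(t)-[M]_t|.
\end{equation*}
By (\ref{eq:pointwise}), this proves the theorem for $f\in L^2$.

In the general case, let $f_n$ be the truncations of $f$. For any $f',f''$, the triangle inequality gives
\begin{equation*}
\max_{t\in\pi}\big|Q_\pi(E_tf')^{1/2}-Q_\pi(E_tf'')^{1/2}\big|\leq Q_\pi(f'-f'')^{1/2}.
\end{equation*}
By the weak type inequality in (\ref{eq:burk}), the processes $[M^{f_n}]^{1/2}$ form a Cauchy sequence for uniform convergence in probability. The square of their limit is the adapted distribution function of a finite measure $[M]$. The same two inequalities, applied to $f$ and $f_n$, give (\ref{eq:qv}).
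\end{proof}

\begin{corollary}\label{cor:qv}
Let $f\in L\log^{N-1}L$ and $M=M^f$.
\begin{enumerate}[(i)]
\item Almost surely, $[M](\{t\})=J_t(M)^2$ for all $t\in\T$.
\item If $f\in L^p$ with $1<p<\infty$, the $L^p$ norms of $\sup_t|M_t|$ and $[M]_{\one}^{1/2}$ are equivalent, with constants depending only on $N$ and $p$.
\item If $f\in L^2$, then $M^2-[M]$ is a weak martingale: $E_s\big[\Delta(M^2-[M])_C\big]=0$ for every rectangle $C=(s,t]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a sequence of grids along which (\ref{eq:qv}) holds almost surely. Then $[M](C)-(\Delta M_C)^2\to0$ uniformly over the cells, which gives $(i)$. For bounded $f$, assertion $(ii)$ follows from (\ref{eq:cairoli}) and (\ref{eq:burk}), and it extends by density. For $(iii)$, the conditional orthogonality of the increments shows that $\Delta(M^2)_C$ has the same conditional expectation given $\F_s$ as the sum of the squared increments over any grid subdividing $C$. It remains to pass to the limit in $L^1$.
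\end{proof}

\section{L\'evy-It\^o decomposition and semimartingales}

A L\'evy process is the sum of a continuous part and a part made of point mass jumps. A general martingale can also be continuous in some directions and jump in the others. An example is the product of a compensated Poisson process in $t_1$ and an independent Brownian motion in $t_2$. The quadratic variation separates all these behaviours. For $N=2$, a decomposition into point jumps, line jumps and a continuous part is given in \cite{Im}.

We say that a measure on $\T$ is {\em of type} $A\subseteq\{1,\dots,N\}$ if its $k$th marginal is purely atomic for $k\in A$ and diffuse for $k\notin A$.

\begin{theorem}[L\'evy-It\^o Decomposition]\label{th:LI}
Every square integrable martingale $M$ has a unique decomposition
\begin{equation*}
M=\sum_{A\subseteq\{1,\dots,N\}}M^A
\end{equation*}
into square integrable martingales such that $[M^A]$ is almost surely of type $A$. Moreover:
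\begin{enumerate}[(i)]
\item the components are orthogonal, and $[M]=\sum_A[M^A]$;
\item for $k\notin A$, the paths of $M^A$ are continuous in $t_k$, uniformly in the other variables;
\item the component $M^{\{1,\dots,N\}}$ has the same point mass jumps as $M$, and its quadratic variation is $\sum_tJ_t(M)^2\delta_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_k$ be the orthogonal projection on $H_k$. It commutes with the operators $E^k_u$, and it is bounded on $L^4$ by the one-parameter Burkholder-Davis-Gundy inequalities.

Let $U$ be a self-adjoint operator on $L^2$ which is bounded on $L^4$ and commutes with all the $E^k_u$. For $g\in G_k$, Lemma \ref{lem:classes} (i) gives $\sum_i\|\Delta^k_iUg\|_4^4\to0$, so that $Ug\in H_k$. Hence $U$ preserves $H_k$, and therefore commutes with $P_k$. Taking $U=E^l_u$, we see that each $P_k$ commutes with each $E_t$. We can then take $U=P_l$, and the projections $P_1,\dots,P_N$ commute. For $M=M^f$, we define $M^A$ by its terminal value
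\begin{equation*}
f^A=\prod_{k\in A}(\mathrm{Id}-P_k)\prod_{k\notin A}P_k\,f.
\end{equation*}

These variables are orthogonal and their sum is $f$. If $A\neq B$, there exists $k$ such that one of $E_tf^A$ and $E_tf^B$ is in $H_k$ and the other is in $H_k^\perp$. By Lemma \ref{lem:classes} (ii) and (\ref{eq:equi}), $Q_\pi(E_tf^A,E_tf^B)\to0$ in $L^1$. This proves $(i)$. Assertion $(ii)$ follows from Lemma \ref{lem:classes} (i), density and (\ref{eq:cairoli}).

We now determine the type. If $g\in G_k$, letting $|\pi|\to0$ and then $|\rho_k|\to0$ in (\ref{eq:diffuse}) shows that the $k$th marginal of $[M^g]$ is diffuse.

If $h\in V_k$, let $\Lambda_\delta$ consist of $0$ and the finitely many times at which $\phi_h$ has a jump of norm $>\delta/2$. Take a sequence of grids along which (\ref{eq:qv}) holds almost surely. By (\ref{eq:cadlag}), for each $\gamma>0$ the $[M^h]$-measure of $\{t:\mathrm{dist}(t_k,\Lambda_\delta)>\gamma\}$ is at most the lower limit of the sum of the $\SQ(\Delta^k_ih)^2$ over the $i$ with $(\Delta^k_ih)^*\leq\delta$. By Fatou's lemma,
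\begin{equation*}
E\,[M^h]\big(\{t:t_k\notin\Lambda_\delta\}\big)\leq R(\delta).
\end{equation*}
Letting $\delta\to0$, we see that the $k$th marginal of $[M^h]$ is purely atomic.

Both properties pass to limits in $L^2$. Indeed, $[M^{f}]\leq2[M^{f'}]+2[M^{f-f'}]$ as measures, and the last measure has expected mass $\|f-f'\|_2^2$. Hence $[M^A]$ is of type $A$.

For uniqueness, suppose that the quadratic variation of a square integrable martingale is of type $A$. By $(i)$, its component of index $B\neq A$ has a quadratic variation which is both of type $A$ and of type $B$. That component is therefore zero. Since $M\mapsto M^A$ is linear, uniqueness follows.

Finally, by $(ii)$, only the component of index $\{1,\dots,N\}$ can have point mass jumps. Its quadratic variation is carried by a product of countable sets, so it is purely atomic. Corollary \ref{cor:qv} (i) then gives $(iii)$.
\end{proof}

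\begin{remark}
For a centred square integrable L\'evy process indexed by rectangles, only two components are present. The component $M^{\emptyset}$ is the Gaussian part, and $M^{\{1,\dots,N\}}$ is the compensated sum of the jumps. This is the usual L\'evy-It\^o decomposition.
\end{remark}

The semimartingales of \cite{HM} are sums of a local strong martingale and a measure. In the last statement, the martingale part need not be strong.

\begin{corollary}
Let $X_t=M_t+\varphi([0,t])$, where $M$ is a martingale with terminal value in $L\log^{N-1}L$ and $\varphi$ is a finite signed random measure. Then $X$ has paths in $\D_N$ and, as $|\pi|\to0$,
\begin{equation*}
\sum_C(\Delta X_C)^2\longrightarrow[M]_{\one}+\sum_t\big(J_t(X)^2-J_t(M)^2\big)\quad\text{in probability.}
\end{equation*}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{th:paths}. Let $C(t)$ be the cell containing $t$. Then
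\begin{equation*}
\sum_C(\Delta X_C)^2-\sum_C(\Delta M_C)^2=\int_{\T}\big(2\Delta M_{C(t)}+\varphi(C(t))\big)\,\varphi(dt).
\end{equation*}
For almost every path, the integrand is bounded and converges at each point to $2J_t(M)+\varphi(\{t\})$. This limit vanishes outside a countable set, and $J_t(X)=J_t(M)+\varphi(\{t\})$. The result follows from dominated convergence and Theorem \ref{th:qv}.
\end{proof}

\end{document}
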